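\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Partition Trees and a Duality Theorem\\ for Semi-Algebraic Range Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a semi-algebraic predicate that relates points in $\reals^d$ to ranges with $s$ real parameters, where $d$ and $s$ are arbitrary constants. We characterize the storage and query exponents that partition trees can attain for $\Phi$. The characterization is an expansion condition on probability measures supported on $\Phi$, and it is symmetric in points and ranges. It holds for all pointer structures in which the queries that reach each node form a semi-algebraic set of subpolynomial complexity. It has three consequences.

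(i) A single deterministic construction attains the best exponents in this model, for every $\Phi$ and along the whole trade-off curve, with preprocessing time equal to its storage bound up to subpolynomial factors. (ii) Data and queries can be exchanged: $n$ ranges admit a point-enclosure structure with storage $O^*(n^b)$ and query time $O^*(n^{b-b/a})$ if and only if $m$ points admit a range-searching structure with storage $O^*(m^a)$ and query time $O^*(m^{a-a/b})$. (iii) Computing semigroup sums is no harder than finding a point on the surfaces that bound the query range.

As an application, the off-line planar bound $O^*\bigl(m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}+m^{2/3}n^{2/3}+m+n\bigr)$ of Agarwal, Ezra, and Sharir holds on-line, which answers their main open question.
\end{abstract}

\section{Introduction}

A relation between points and ranges gives rise to two data-structuring problems. In \emph{range searching} we store the points and query with a range, and in \emph{point enclosure} we store the ranges and query with a point. For halfspaces, projective duality identifies the two problems. For curved ranges they look quite different, because preprocessing can examine and cut up the stored objects but knows nothing about the future queries.

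This difference shows in the known bounds. Semi-algebraic range queries on $m$ points in $\reals^d$, for ranges with $s$ parameters, can be answered in $O^*(m^{1-1/d})$ time with linear storage~\cite{AMS,MP}, or in logarithmic time with $O^*(m^s)$ storage~\cite{AAEZ}.\footnote{A statement with $O^*(\cdot)$ bounds means that, for every $\eps>0$, the bounds can be achieved with an extra factor of $O(N^\eps)$, where $N$ is the input size. The structure and its constants may depend on $\eps$.} For intermediate storage one interpolates between these two structures. In the plane, Agarwal, Ezra, and Sharir~\cite{AES} beat this interpolation in the off-line setting, by cutting the range boundaries into pseudo-segments. Chan, Cheng, and Zheng~\cite{CCZ} obtained the same gain for on-line point enclosure. Both methods need all the ranges in advance, and it is asked in~\cite{AES} whether on-line range searching can match them.

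Two broader questions lie behind this one. Can the choice of which side is stored ever affect the complexity of a semi-algebraic searching problem? And, since interpolation is not always optimal, what is an optimal way to build a partition tree? In this paper we answer both questions, for every semi-algebraic predicate in every dimension, in a model that contains the standard partition-based structures.

\paragraph{Problem statement.}
A semi-algebraic set has \emph{complexity at most $r$} if it is a Boolean combination of sign conditions on at most $r$ real polynomials of degree at most $r$. Fix a semi-algebraic set $\Phi\subseteq\reals^d\times\reals^s$. The \emph{range} of $y\in\reals^s$ is $\Phi^y=\{x\mid(x,y)\in\Phi\}$, and we put $\Phi_x=\{y\mid(x,y)\in\Phi\}$. Let $P$ be a set of $m$ points in $\reals^d$. An \emph{emptiness query} $y$ asks for a point of $P\cap\Phi^y$, if there is one. A \emph{semigroup query} asks for the total weight of $P\cap\Phi^y$, where the weights belong to a commutative semigroup. The two kinds of point-enclosure queries are defined by exchanging $x$ and $y$. Our algorithms run on the real RAM, with the usual assumption that semi-algebraic operations of constant size take constant time.

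A \emph{pointer structure} for $P$ is a rooted directed graph of constant out-degree, in which each node stores at most one point of $P$. Every query \emph{visits} a set of nodes that includes the root, and each visited node can be reached from the root through visited nodes. If $P\cap\Phi^y\ne\emptyset$, then $y$ must visit a node that stores a point of $\Phi^y$. The \emph{storage} is the number of nodes. The \emph{query time} is the largest number of nodes visited by a query whose range contains no point of $P$. The structure is \emph{simple} if, for every node $v$, the set $B_v$ of queries that visit $v$ is a Boolean combination of sign conditions on $O^*(1)$ polynomials of constant degree.

The graph and the polynomials may depend on $P$ in any way, and we do not charge for finding them. Any tree of polylogarithmic depth that chooses the children to be visited by constant-complexity tests on the query is simple. This includes partition trees of constant fan-out, hierarchical cuttings, polynomial partitions of constant degree in any auxiliary space, and multi-level combinations of these.

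The following condition involves no data structure. For $a,b>1$, we say that $(a,b)$ is \emph{obstructed} for $\Phi$ if there is a constant $C$ such that, for every $r$, some finitely supported probability measure $\pi$ on $\Phi$, with marginals $\mu$ on $\reals^d$ and $\nu$ on $\reals^s$, satisfies
\begin{align}
(\mu\times\nu)(\Phi)&\le 1/r, \label{eq:sparse}\\
\pi(A\times B)&\le C\bigl(\mu(A)^a+\nu(B)^b\bigr)+1/r
\quad\text{for all $A,B$ of complexity at most $r$.}\label{eq:expand}
\end{align}
Thus a pair drawn from $\pi$ is always related, an independent pair almost never is, and no small product set captures many of the pairs drawn from $\pi$.

\paragraph{Related work.}
Afshani and Cheng~\cite{AC1,AC2} proved pointer-machine lower bounds for semi-algebraic range reporting, which in general do not match the known upper bounds. Such arguments need queries with large output, so they do not apply to emptiness. For hyperplane emptiness, Erickson~\cite{Er} proved, roughly, that storage $S$ and query time $Q$ satisfy $SQ^d\ge m^{d-(d-1)/(d+1)}$ in the partition-graph model, and he obtained tight bounds in some special cases. He also showed that a partition graph for hyperplane emptiness yields a semigroup scheme for halfspaces; our Theorem~\ref{thm:sums} is in the same spirit. His model restricts the tests made at a node, whereas ours restricts the set of queries that reach it.

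Our method borrows two ideas from high-dimensional similarity search. Lower bounds obtained by planting a correlated pair and applying a hypercontractive inequality appear in the list-of-points model~\cite{AK,ALRW}. There the regions are fixed before the data is drawn. Our regions may be tailored to the data, and a node may test whether one particular stored point lies in the query range. Section~\ref{sec:lower} overcomes this difficulty. The use of a minimax argument to turn the absence of expansion into a data structure appears in~\cite{ANNRW}. Finally, the best-known example of an algorithm that is proved optimal without a determination of its complexity is due to Pettie and Ramachandran~\cite{PR}.

\paragraph{Our results.}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\Phi\subseteq\reals^d\times\reals^s$ be semi-algebraic, and let $a,b\ge1$. The following are equivalent.
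\begin{itemize}
\item[(i)] Every set of $m$ points has a simple pointer structure for emptiness queries, with storage $O^*(m^a)$ and query time $O^*(m^{a-a/b})$.
\item[(ii)] Every set of $n$ ranges has a simple pointer structure for finding a range that contains a query point, with storage $O^*(n^b)$ and query time $O^*(n^{b-b/a})$.
\item[(iii)] No pair $(a',b')$ with $a'>a$ and $b'>b$ is obstructed for $\Phi$.
\end{itemize}
When these conditions hold, the algorithm of Section~\ref{sec:upper} builds the two structures in $O^*(m^a)$ and $O^*(n^b)$ deterministic time, respectively, and the query bounds hold on the real RAM for all queries.
\end{theorem}

We call such a pair $(a,b)$ \emph{admissible} for $\Phi$. If $m^a=n^b=S$, then both structures have storage $O^*(S)$, and their query times are $O^*(S/n)$ and $O^*(S/m)$. Hence it costs the same, in the worst case, to store $m$ points and query with $n$ ranges as to store $n$ ranges and query with $m$ points. Moreover, the mere existence of a simple structure, for either problem, is a performance guarantee for our algorithm on both.

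\begin{theorem}\label{thm:sums}
Let $\Phi$ be a Boolean combination of sign conditions on polynomials $g_1,\dots,g_k$, and let $(a,b)$ be admissible for each of the sets $\{g_j=0\}$. Then semigroup range queries on $m$ points can be answered in $O^*(m^{a-a/b})$ time, with $O^*(m^a)$ storage and preprocessing. Semigroup point-enclosure queries on $n$ ranges can be answered in $O^*(n^{b-b/a})$ time, with $O^*(n^b)$ storage and preprocessing. The containment graph of $m$ points and $n$ ranges can be partitioned into bicliques with a total of $O^*(m^a+n^b)$ vertices, within the same time bound. All these algorithms are deterministic.
\end{theorem}

For example, the linear-size partition tree of~\cite{MP}, built in $\reals^s$, shows that $(s,1)$ is always admissible. The theorem turns it into a structure with $O^*(m^s)$ storage and $O^*(1)$ query time, a result that was obtained in~\cite{AAEZ} by a separate technique. In the plane we get the following.

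\begin{corollary}\label{cor:plane}
Let $P$ be a set of $m$ points in the plane, and consider semi-algebraic ranges with $s\ge2$ parameters. For $m\le S\le m^s$, with $O^*(S)$ storage and preprocessing, on-line semigroup queries can be answered in time
\[
O^*\Bigl(m/\sqrt S+(m^s/S)^{2/(5s-6)}\Bigr).
\]
With a suitable $S$, the cost of $n$ queries, including preprocessing, is
\[
O^*\Bigl(m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}+m^{2/3}n^{2/3}+m+n\Bigr).
\]
For disks, the query time improves to $O^*\bigl(m/\sqrt S+(m^3/S)^{8/37}\bigr)$, and the total cost to $O^*(m^{8/15}n^{37/45}+m^{2/3}n^{2/3}+m+n)$.
\end{corollary}

The bound for disks uses the recent cutting theorem of Chan and Zheng~\cite{CZ}, and it needs only the existence of their cuts.

The characterization also gives explicit lower bounds. Call a polynomial $g(x,y)$ \emph{nondegenerate} if, after fixing all but $d$ of the coordinates of $y$, it has a real zero at which
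\[
\det\begin{pmatrix}0&\nabla_y g\\ (\nabla_x g)^{T}&\bigl(\partial^2g/\partial x_i\partial y_j\bigr)_{i,j}\end{pmatrix}\ne0 .
\]
The equations of hyperplanes and of unit spheres are examples.

\begin{corollary}\label{cor:lower}
Let $g$ be nondegenerate and let $1\le a<d$. If emptiness queries for $\{g=0\}$ have simple pointer structures with storage $O^*(m^a)$ and query time $O^*(m^q)$, then $q\ge1-a/d$. This is tight when $s=d$.
\end{corollary}

It is commonly expected that the cost of range searching follows the corresponding incidence bound; see~\cite{AES}. In our model this fails. There are only $O(n^{4/3-c})$ incidences between $n$ points and $n$ unit circles, for some $c>0$, by a result of OpenAI (see Solymosi~\cite{So}). Yet by Corollary~\ref{cor:lower}, the storage plus $n$ times the query time has exponent at least $4/3$, even for detecting an incidence.

Section~\ref{sec:lower} shows that an obstruction defeats every simple structure. Section~\ref{sec:upper} builds a structure whenever there is no obstruction, and Section~\ref{sec:explicit} derives the corollaries.

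\section{From Data Structures to Measures: The First Step}\label{sec:lower}

In this section and the next, we fix $a,b>1$ and put $q=a-a/b$, so that $0<q<a$. We freely use quantifier elimination, and the fact that $N$ polynomials of constant degree in $e=O(1)$ variables have $O(N^e)$ sign patterns~\cite{BPR}. A set \emph{crosses} a cell if it contains some but not all of the points of the cell. A polynomial crosses a cell if its sign is not constant on the cell.

We need only a crude partition, in which the exponents do not matter.

\begin{lemma}\label{lem:cells}
Fix $e$ and $D$. For every finitely supported probability measure on $\reals^e$ and every $0<\delta<1/2$, there is a partition of $\reals^e$ into $\delta^{-O(1)}$ connected cells of constant complexity, such that the cells crossed by any polynomial of degree at most $D$ have total measure at most $\delta$. For the uniform measure on $m$ points and constant $\delta$, the partition can be computed in $O(m)$ time.
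\end{lemma}

\begin{proof}
Approximate the measure by a multiset, and lift it to $\reals^N$ by the nonconstant monomials of degree at most $D$. Matou\v{s}ek's partition theorem~\cite{Ma} divides it into about $t$ classes of comparable size, each contained in a relatively open simplex, so that any hyperplane crosses $O(t^{1-1/N})$ of the simplices. For constant $t$ this takes linear time. Choose $t=\Theta(\delta^{-N})$, and take a cylindrical algebraic decomposition of $\reals^e$ adapted to the preimages of the simplices. It has $t^{O(1)}$ connected cells of constant complexity. The cell of a point lies in the preimage of the simplex of that point, so the cell is crossed only if the simplex is.
\end{proof}

\subsection{Overview of the argument}

Suppose that $(a,b)$ is obstructed. We draw $P$ from $\mu$, pick a point $p\in P$, and ask a query that is correlated with $p$ according to $\pi$. The structure has to find $p$. A node may be designed for a few specific points of $P$, but a counting argument shows that it can favor only $O^*(1)$ of them. On the way to $p$, the query must therefore step from a node that does not favor $p$ to one that does. Inequality~\eqref{eq:expand} shows that such steps are unlikely.

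\subsection{The hard instance}

Consider structures of out-degree at most $c$, in which each $B_v$ is defined by at most $L\le m$ polynomials of degree at most $D$. Call all sets of this form \emph{regions}. We may assume that $D$ also bounds the degrees in $\Phi$. Put $\delta=m^{-a-2}$, choose $r$ sufficiently large in terms of $m$, and let $\pi,\mu,\nu$ satisfy \eqref{eq:sparse} and \eqref{eq:expand}. Every set to which we apply \eqref{eq:expand} has complexity bounded in terms of $m$, independently of $r$.

An atom of $\mu$ or $\nu$ of mass $\gamma$ contributes at least $\gamma^2$ to $(\mu\times\nu)(\Phi)$, so $\gamma\le r^{-1/2}$. We can therefore cut either measure into pieces of nearly any prescribed masses, using parallel hyperplanes in a generic direction.

Apply Lemma~\ref{lem:cells} to $\nu$, with parameters $D$ and $\delta$. For a region $B$, let $B^+$ be the union of the cells that are contained in $B$ or are crossed by one of its defining polynomials. Then
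\[
B\subseteq B^+\qquad\text{and}\qquad\nu(B^+)\le\nu(B)+L\delta .
\]
On each cell, a polynomial is positive, negative, zero, or crossing. Which of these occurs is a condition of constant complexity on its coefficients, so there are only $m^{O(1)}$ possible patterns over all the cells. The set $B^+$ is determined by $L$ such patterns and by a subset of the $O(L^s)$ sign vectors that they exhibit. Hence there are at most $2^K$ distinct sets $B^+$, where $K=\Theta(L^s\log m)$. We may assume that $K\le m/100$, since otherwise the bound proved below is trivial.

Partition $\reals^d$ into \emph{blocks} of $\mu$-measure at most $1/m$, so that for all $x$ in one block the sets $\Phi_x$ meet the same cells. Ignore the blocks of measure zero. For a point $x$ in a block $\tau$, put
\[
f_B(x)=\pi(\tau\times B^+)/\mu(\tau).
\]
Take the blocks in decreasing order of $f_B$, breaking ties in a fixed order, until their union $A_B$ has measure at least $K/m$. Then $\mu(A_B)\le2K/m$, and $A_B$ depends only on $B^+$. Outside $A_B$, the function $f_B$ is at most its average over $A_B$. That is,
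\begin{equation}\label{eq:outside}
f_B(x)\le\frac mK\,\pi(A_B\times B^+)\qquad\text{for }x\notin A_B .
\end{equation}
To bound the right-hand side, put $t=(K/m)^{a/b}$ and cut $B^+$ into at most $1+\nu(B^+)/t$ pieces of measure at most $2t$. By \eqref{eq:expand}, each piece contributes $O((K/m)^a)$. Therefore
\begin{equation}\label{eq:twoterm}
\pi(A_B\times B^+)=O\bigl((K/m)^a+(K/m)^q\,\nu(B^+)\bigr).
\end{equation}

Let $P$ consist of $m$ independent samples from $\mu$. A \emph{planted query} is generated as follows. Choose $p\in P$ uniformly, and let $\tau$ be its block. Choose a cell $\kappa$ with probability $\pi(\tau\times\kappa)/\mu(\tau)$. Since $\pi$ is supported on $\Phi$, the definition of the blocks implies that $\Phi_p$ meets $\kappa$. Let $y$ be a point of $\Phi_p\cap\kappa$.

With probability $1-o(1)$, the points of $P$ are distinct and have the following properties.
\begin{itemize}
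\item[(P1)] $|P\cap A_B|\le12K$ for every region $B$.
\item[(P2)] $\nu\bigl(\bigcup_{p\in P}\Phi_p\bigr)\le m^{-a}$.
\item[(P3)] With probability at least $1/2$, the planted query satisfies $P\cap\Phi^y=\{p\}$.
\end{itemize}
Indeed, $|P\cap A_B|$ has mean at most $2K$, so by Chernoff's bound it exceeds $12K$ with probability at most $2^{-12K}$. A union bound gives (P1). The measure in (P2) has mean at most $m/r$, by \eqref{eq:sparse}. For (P3), note that over the choice of $P$ and of the query, the cell $\kappa$ is distributed according to $\nu$ and is independent of any other sample $p'$. The probability that $\Phi_{p'}$ contains $\kappa$ is at most $1/r$, and the probability that it crosses $\kappa$ is $O(\delta)$. The sum of these over all $p'$ is $o(1)$. Markov's inequality now gives (P2) and (P3). Fix a set $P$ with these properties.

\subsection{Analysis}

Consider any structure for $P$, with storage $S\le m^a$ and query time $Q\ge1$. By (P2),
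\begin{equation}\label{eq:visits}
\sum_v\nu(B_v^+)\le Q+S(m^{-a}+L\delta)\le Q+2 .
\end{equation}
Say that a node $v$ \emph{favors} $p\in P$ if $v$ stores $p$ or $p\in A_{B_v}$. By (P1), every node favors at most $13K$ points.

When the event in (P3) occurs, the planted query visits a path from the root to a node that stores $p$. Either the root favors $p$, or the path has an edge $(u,v)$ such that $v$ favors $p$ and $u$ does not. Fix an edge $(u,v)$ of the graph. There are at most $13K$ such points $p$, each chosen with probability $1/m$. Given $p$, the query visits $u$ only if $\kappa\subseteq B_u^+$, which has probability $f_{B_u}(p)$. By \eqref{eq:outside}, the edge accounts for probability at most $13\,\pi(A_{B_u}\times B_u^+)$. Summing over the edges, and using \eqref{eq:twoterm} and \eqref{eq:visits}, we get
\[
\frac12\le\frac{13K}m+13c\sum_u\pi(A_{B_u}\times B_u^+)
\le\frac{13}{100}+O\bigl(S(K/m)^a+Q(K/m)^q\bigr).
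\]
We have proved the following.

\begin{lemma}\label{lem:lower}
Let $(a,b)$ be obstructed, and fix $c$ and $D$. For all large $m$ and all $L\le m$, there is a set of $m$ points with the following property. Every pointer structure for it of out-degree at most $c$, whose sets $B_v$ are defined by at most $L$ polynomials of degree at most $D$, has storage $\Omega((m/K)^a)$ or query time $\Omega((m/K)^{a-a/b})$, where $K=O(L^s\log m)$.
\end{lemma}

\section{From Measures to Data Structures: The Second Step}\label{sec:upper}

We now assume that $(a,b)$ is rational and not obstructed.

\subsection{Overview of the algorithm}

We build a tree of constant fan-out, in which each node represents a subset of $P$. The subsets at the children of a node may overlap, and a query chooses the children that suit it best. The children are found in three stages.
\begin{itemize}
\item[(i)] Divide the points among constantly many cells, using Lemma~\ref{lem:cells}. A query has to recurse only on the cells that it crosses.
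\item[(ii)] Solve a linear program of constant size, which covers the crossed cells of every query fractionally by unions of cells, and which charges each union for storage and for query time.
\item[(iii)] Iterate (i) and (ii) a constant number of times, and round the result.
\end{itemize}
The hypothesis is used only in stage (ii), where the dual of an expensive program turns out to be an obstruction.

If $\Phi=\{g=0\}$ for a polynomial $g$, we call $\Phi$ an \emph{equation}. For equations we prove slightly more, in preparation for Theorem~\ref{thm:sums}.

\subsection{A fractional cover}

Let $r$ be at least $2$ and at least the complexity of $\Phi$. Apply Lemma~\ref{lem:cells} to the uniform measure $\alpha$ on $P$, with $D=r$ and $\delta=1/r^2$, and discard the cells that contain no point of $P$. Any set of complexity at most $r$ crosses cells of total $\alpha$-measure at most $1/r$.

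Group the queries into finitely many \emph{classes}, according to which cells their ranges contain and which they cross. If $\Phi$ is an equation, all classes are \emph{relevant}. Otherwise, a class is relevant if its ranges contain no cell; the other emptiness queries can be answered at once. A pair $(\tau,\kappa)$ of a cell and a relevant class is \emph{open} if the ranges of $\kappa$ cross $\tau$.

Introduce a variable $z_{A,B}\ge0$ for every set $A$ of cells and every set $B$ of relevant classes, and minimize $\lambda$ subject to
\begin{equation}\label{eq:lp}
\begin{aligned}
\sum_{A\ni\tau,\ B\ni\kappa}z_{A,B}&\ge1&&\text{for every open pair }(\tau,\kappa),\\
\sum_{A,B}z_{A,B}\,\alpha(A)^a&\le\lambda,\\
\sum_{A,\ B\ni\kappa}z_{A,B}\,\alpha(A)^q&\le\lambda&&\text{for every relevant class }\kappa.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
There is a constant $r$ such that, for every $P$ and every partition as above, the value of \eqref{eq:lp} is at most $1/2$.
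\end{lemma}

\begin{proof}
Suppose that for every $r$ there is an instance of value $\lambda>1/2$. Clearly $\lambda\le1$. We construct an obstruction from these instances; the notation $o(1)$ refers to $r\to\infty$.

By linear-programming duality, there are nonnegative weights $w$ on the open pairs, of total mass $\lambda$, and nonnegative weights $\beta$ on the relevant classes, of total mass at most $1$, such that for all $A$ and $B$,
\begin{equation}\label{eq:dual}
w(A\times B)\le\alpha(A)^a+\alpha(A)^q\beta(B)\le2\alpha(A)^a+\beta(B)^b .
\end{equation}
The second inequality is Young's. The first one implies that
\begin{quote}
$(*)$\quad the pairs whose cell is crossed by a given set of complexity at most $r$ have total weight at most $2r^{-q}=o(1)$.
\end{quote}
Choose a query $y_\kappa$ in each class. For each open pair $(\tau,\kappa)$, choose a point $x\in\tau\cap\Phi^{y_\kappa}$ and put the weight of the pair on $(x,y_\kappa)$. This turns $w$ into a measure on $\Phi$.

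\smallskip\noindent\emph{Making independent pairs unrelated.}
We claim that, for some constant $c>0$ and infinitely many $r$, there is a restriction $w'$ of $w$, of mass at least $c$, such that
\begin{equation}\label{eq:shallow}
w'(\Phi^y\times\reals^s)=o(1),\quad\text{uniformly over the queries $y$ that occur in $w'$.}
\end{equation}
If $\Phi$ is not an equation, a relevant range meets only cells that it crosses, so $(*)$ proves the claim with $w'=w$.

If $\Phi=\{g=0\}$, write $g(x,y)=\langle u(x),v(y)\rangle$, where $u$ and $v$ are polynomial maps into some $\reals^N$. Let $e$ be the least integer such that, for some $c>0$ and infinitely many $r$, there is an $e$-dimensional linear subspace $U$ for which the pairs with $u(x)\in U$ have weight at least $2c$. Consider only these values of $r$. By the minimality of $e$, the corresponding weight for subspaces of smaller dimension is $o(1)$, uniformly.

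Let $w'$ be the restriction of $w$ to the pairs with $u(x)\in U$ and $v(y)\notin U^\perp$. If a pair has $u(x)\in U$ and $v(y)\in U^\perp$, then its cell contains both $x$ and a point at which $g(\cdot,y)\ne0$, so the cell is crossed by $u^{-1}(U)$. By $(*)$, such pairs have weight $o(1)$, and hence $w'$ has mass at least $c$ for large $r$. For a query $y$ that occurs in $w'$, the points $x$ of $w'$ with $g(x,y)=0$ are mapped by $u$ into the proper subspace $U\cap v(y)^\perp$ of $U$. This proves \eqref{eq:shallow}.

\smallskip\noindent\emph{Passing to the marginals.}
As long as some cell $\tau$ has positive remaining weight less than $c\,\alpha(\tau)/4$, or some class $\kappa$ has positive remaining weight less than $c\,\beta(\kappa)/4$, delete all of its pairs from $w'$. At most $c/2$ of the weight is deleted. Normalize what remains to a probability measure $\pi$, with marginals $\mu$ and $\nu$. Then $\pi\le(2/c)w'$, so \eqref{eq:shallow} gives $(\mu\times\nu)(\Phi)=o(1)$. Moreover, $\alpha\le(4/c)\mu$ on the surviving cells, and $\beta\le(4/c)\nu$ on the surviving classes.

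Let $A$ and $B$ be semi-algebraic sets of complexity at most $r$. Apply \eqref{eq:dual} to the surviving cells contained in $A$ and the surviving classes with $y_\kappa\in B$, and apply $(*)$ to the cells crossed by $A$. We obtain
\[
\pi(A\times B)\le C\bigl(\mu(A)^a+\nu(B)^b\bigr)+o(1),
\]
where $C$ depends only on $a$, $b$, and $c$. Hence $(a,b)$ is obstructed, a contradiction.
\end{proof}

The algorithm does not have to know this constant $r$. It tries successive values until the program has value at most $1/2$.

\subsection{Rounding}

Rounding \eqref{eq:lp} directly would lose a factor logarithmic in the number of constraints, which we cannot afford. We therefore iterate first. This makes the cost decrease exponentially, while the logarithm grows only linearly.

Let $t$ be a large constant. For each pair $(A,B)$ with $z_{A,B}>0$ and $A\ne\emptyset$, apply Lemma~\ref{lem:lp} to the points in the cells of $A$, and continue in this way for $t$ levels. A sequence $i=(A_1,B_1,\dots,A_t,B_t)$ determines a subset $P_i=P\cap A_1\cap\dots\cap A_t$, a set of queries $Y_i=B_1\cap\dots\cap B_t$, and a weight $z_i=\prod_jz_{A_j,B_j}$. Put $\alpha_i=|P_i|/|P|$. The constraints multiply, so
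\begin{equation}\label{eq:iterated}
\sum_iz_i\alpha_i^a\le2^{-t},\qquad\sum_{i:\,y\in Y_i}z_i\alpha_i^q\le2^{-t}\quad\text{for every }y .
\end{equation}

Let $\Xi$ be the collection of the $2^{O(t)}$ cells used at all the levels. Call a query \emph{live} if $\Phi$ is an equation or if its range contains no cell of $\Xi$. A live query is relevant in every one of the programs. Call a pair $(p,y)$ \emph{unresolved} if $y$ is live and its range crosses every cell of $\Xi$ that contains $p$. By induction on the levels, an unresolved pair lies in sets $P_i\times Y_i$ of total weight at least $1$.

Two points are equivalent if they lie in the same cells of $\Xi$, and two queries are equivalent if they contain and cross the same cells of $\Xi$. The complexity of the cells does not depend on $t$, and the dimensions are fixed, so there are only $2^{O(t)}$ inequivalent pairs $(p,y)$.

Discard the indices with $\alpha_i>\alpha_0:=2^{(1-t)/a}$. By \eqref{eq:iterated}, their total weight is at most $1/2$. Select each remaining index independently with probability $\min\{1,Mtz_i\}$, where $M$ is a sufficiently large constant that does not depend on $t$. Then the following hold.
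\begin{itemize}
\item A given unresolved pair is left uncovered with probability at most $e^{-Mt/2}$.
\item The sum of $\alpha_i^a$ over the selected indices has mean at most $Mt2^{-t}$.
\item For a given query $y$, the sum of $\alpha_i^q$ over the selected indices with $y\in Y_i$ has mean at most $Mt2^{-t}$, and its terms are at most $\alpha_0^q$. For large $t$, Chernoff's bound shows that it exceeds $1/2$ with probability at most $2^{-1/(2\alpha_0^q)}$, which is doubly exponentially small in $t$.
\end{itemize}
By Markov's inequality and a union bound, for large $t$ some selection covers all the unresolved pairs and keeps all these sums at most $1/2$. The selection problem has constant size, so we solve it by exhaustive search. We summarize the outcome.

\begin{lemma}\label{lem:step}
For every finite set $P$, one can compute in $O(|P|)$ time a collection $\Xi$ of $O(1)$ connected cells of constant complexity, each containing a point of $P$, and $O(1)$ nonempty subsets $P_i\subset P$, each defined by a Boolean combination of these cells, with the following properties.
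\begin{itemize}
\item[(a)] $\sum_i|P_i|^a\le|P|^a/2$.
\item[(b)] For every live query $y$, one can find in $O(1)$ time a set $I(y)$ of indices with $\sum_{i\in I(y)}|P_i|^q\le|P|^q/2$, such that every point of $P$ lies in a cell of $\Xi$ that is not crossed by $\Phi^y$, or in some $P_i$ with $i\in I(y)$. The set $I(y)$ depends only on which cells $\Phi^y$ contains and crosses.
\end{itemize}
\end{lemma}

\subsection{Putting it all together}

Apply Lemma~\ref{lem:step} recursively. This gives a tree of depth $O(\log m)$, with a subset $P_v$ at each node $v$. With each cell we store one input point that it contains. An emptiness query reports such a point if its range contains one of the cells of the current node, and otherwise it proceeds to the children in $I(y)$. This is correct, because in the second case every uncrossed cell is disjoint from the range. Summing (a) and (b) over the levels gives
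\begin{equation}\label{eq:potential}
\sum_v|P_v|^a\le2m^a,\qquad\sum_{v\text{ visited}}|P_v|^q\le2m^q .
\end{equation}
Thus the storage and the preprocessing time are $O(m^a)$, and the query time is $O(m^q)$. The set of queries that visit a node is defined by $O(\log m)$ polynomials of constant degree. After each stored point is given a node of its own, the tree is a simple pointer structure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a'>a\ge1$ and $b'>b\ge1$, then $a'-a'/b'>a-a/b$. So if $(a',b')$ were obstructed, Lemma~\ref{lem:lower} would contradict (i) for a sufficiently small $\eps$. Hence (i) implies (iii). Conversely, assume (iii), and run the construction above with rational $a'>a$ and $b'>b$ arbitrarily close to $a$ and $b$. This gives (i), with the stated running times. Conditions \eqref{eq:sparse} and \eqref{eq:expand} are unchanged when we exchange $x$ with $y$ and $a$ with $b$, so (ii) is also equivalent to (iii).
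\end{proof}

\subsection{Handling semigroup queries}

We now prove Theorem~\ref{thm:sums}. Increase $a$ and $b$ slightly, so that they are rational and the pair is not obstructed for any of the equations $\{g_j=0\}$. Build the tree for $g_1$. All queries are live. Since the cells are connected, $g_1(\cdot,y)$ has constant sign on every cell that its zero set does not cross.

The remaining difficulty is that the children of a node overlap, whereas each point has to be counted exactly once. Partition $P_v$ into \emph{canonical subsets}, according to membership in the cells of $v$ and of all its ancestors. These are $O(\log m)$ sets of constant complexity in $\reals^d$, so there are only $O(\log^d m)$ canonical subsets at $v$. Each of them is contained in, or disjoint from, the point set of any given child.

A query arrives at $v$ with a list of \emph{active} canonical subsets; at the root all of them are active. An active subset that lies in an uncrossed cell of $v$ is output, together with the sign of $g_1(\cdot,y)$ on that cell. Any other active subset is passed to exactly one child in $I(y)$ that contains it, where it is replaced by the canonical subsets that refine it. The output is a partition of $P$ into canonical subsets, on each of which $g_1(\cdot,y)$ has a known constant sign. By \eqref{eq:potential},
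\[
\sum_{R\text{ canonical}}|R|^a\le2m^a,\qquad\sum_{R\text{ output}}|R|^q=O(m^q\log^dm).
\]

On every canonical subset we build the same structure for $g_2$, and so on up to $g_k$. At the last level we store the total weight of each canonical subset. By the two inequalities above, each level adds only a polylogarithmic factor to the bounds. A query obtains a partition of $P$ into $O^*(m^q)$ subsets with known sign vectors, and it adds up the weights of those that satisfy $\Phi$. Point enclosure is symmetric.

For the biclique partition, query with all $n$ ranges, and pair each last-level subset with the ranges that use its weight. The total size and time are $O^*(m^a+nm^{a-a/b})=O^*(m^a+n^b)$, by Young's inequality. This completes the proof of Theorem~\ref{thm:sums}.

\section{Explicit Bounds: The Final Step}\label{sec:explicit}

We first note that the attainable pairs $(a,q)$ of storage and query exponents form a convex set. Build our tree for $(a_1,q_1)$, stop at the nodes with at most $m^\theta$ points, and attach a structure for $(a_2,q_2)$ to each of them. Applying \eqref{eq:potential} to their parents, we see that there are $O^*(m^{(1-\theta)a_1})$ such nodes, and that a query reaches $O^*(m^{(1-\theta)q_1})$ of them. The resulting exponents are $(1-\theta)(a_1,q_1)+\theta(a_2,q_2)$.

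The partition tree of Matou\v{s}ek and Pat\'akov\'a~\cite{MP}, with a large constant fan-out, is a simple structure with linear storage and $O^*(m^{1-1/d})$ query time. Using it in $\reals^d$, and in $\reals^s$ together with Theorem~\ref{thm:main}, we conclude that
\begin{equation}\label{eq:ends}
(a,q)=(1,\,1-1/d)\qquad\text{and}\qquad(a,q)=(s,\,0)
\end{equation}
are attainable for every $\Phi$.

\subsection{Range searching in the plane}

Let $d=2$ and $\Phi=\{g=0\}$. Suppose that the distinct irreducible components of any $n$ curves of the family can be cut into $O^*(n^\gamma)$ \emph{pseudo-segments}, that is, arcs that pairwise meet at most once, where $1\le\gamma\le2$. This holds with $\gamma=3/2$ for all curves of bounded degree~\cite{SZ}, and with $\gamma=13/9$ for circles~\cite[Theorem~1.1]{CZ}.

By Theorem~\ref{thm:main}, it suffices to exhibit a simple structure that stores $n$ curves and finds one that passes through a query point. We follow Chan, Cheng, and Zheng~\cite{CCZ}, with one change. Their query compares the point with envelopes of large complexity, which a simple structure cannot do, so we use envelopes of nets instead.

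A polynomial $g(\cdot,y)$ that vanishes identically answers every query, and is stored at the root. Isolated points, endpoints of arcs, and vertical lines are handled by binary search. We may thus assume that the curves are $O(n)$ non-overlapping $x$-monotone arcs of constant complexity.

\paragraph{Pseudo-segments.}
Let $\Gamma$ be a set of $N$ pseudo-segments that span a vertical slab, and let $t$ be a large constant. The partition theorem for pseudo-lines~\cite[Theorem~5]{CCZ} divides $\Gamma$ into $t$ subsets $\Gamma_i$ of size $\Theta(N/t)$, so that for any point only $O(\sqrt t)$ of the subsets have both an arc above it and an arc below it. We need this only for points on no arc, so degeneracies can be removed by a small perturbation that preserves the faces.

For each $i$, take a $(1/t)$-net $R_i\subseteq\Gamma_i$, of size $O(t\log t)$, with respect to pseudo-trapezoids and vertical rays~\cite{HW}. Decompose the regions strictly above and strictly below all the arcs of $R_i$ into $O(t\log t)$ pseudo-trapezoids and rays. Each piece meets at most $|\Gamma_i|/t$ arcs of $\Gamma_i$, which form its \emph{conflict list}. Recurse on every $\Gamma_i$ and on every conflict list.

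For each $i$, a query point either lies on an arc of $R_i$, which we report, or lies in one of the pieces, whose conflict list we search, or has arcs of $R_i$ both above and below it, in which case we search $\Gamma_i$. All the subproblems have size $O(N/t)$, and their total size is $O(N\log t)$. For a query on no arc, the square roots of the sizes of the visited subproblems sum to
\[
O\bigl(\sqrt t\cdot\sqrt{N/t}+t\cdot\sqrt{N/t^2}\bigr)=O(\sqrt N),
\]
with a constant that does not depend on $t$. The storage is therefore $O^*(N)$, and the query time is $O^*(\sqrt N)$. A segment tree extends these bounds to arbitrary $x$-monotone pseudo-segments.

\paragraph{General arcs.}
Put $\rho=n^{\gamma-1}$. Take a hierarchical cutting of constant fan-out~\cite{Ch,CS}, with $O^*(\rho^2)$ leaf cells, each crossed by $O(n/\rho)$ arcs. Subdivide the leaves by vertical lines, arranged in balanced binary trees, so that each piece contains $O(n/\rho)$ of the $O^*(n^\gamma)$ cut points in its interior. There are still $O^*(\rho^2)$ pieces. Within each piece the arcs form $O(n/\rho)$ pseudo-segments, on which we build the preceding structure. Queries on the boundaries of the pieces are one-dimensional problems, handled by binary search.

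The storage is $O^*(n\rho)=O^*(n^\gamma)$, and the query time is $O^*(\sqrt{n/\rho})=O^*(n^{1-\gamma/2})$. The structure is a tree of logarithmic depth with tests of constant complexity, so it is simple. Condition (ii) of Theorem~\ref{thm:main} thus holds with $b=\gamma$ and $b-b/a=1-\gamma/2$. We have shown the following.

\begin{lemma}\label{lem:plane}
If any $n$ curves of a planar family can be cut into $O^*(n^\gamma)$ pseudo-segments, then $\bigl(\frac{2\gamma}{3\gamma-2},\gamma\bigr)$ is admissible for its equation. The corresponding exponents for range searching are
\[
(a,q)=\Bigl(\frac{2\gamma}{3\gamma-2},\ \frac{2\gamma-2}{3\gamma-2}\Bigr).
\]
\end{lemma}

This gives $(6/5,2/5)$ for $\gamma=3/2$, and $(26/21,8/21)$ for $\gamma=13/9$. Both points lie on the line $q=1-a/2$. Interpolating with \eqref{eq:ends} and applying Theorem~\ref{thm:sums}, we obtain the query bounds of Corollary~\ref{cor:plane}. The total costs follow by choosing $S\in[m,m^s]$ to balance the preprocessing against the $n$ queries.

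\subsection{Lower bounds in any dimension}

Let $g$ be nondegenerate, and fix the extra coordinates of $y$, so that $x,y\in\reals^d$. The determinant condition says that $\{g=0\}$ has nonvanishing rotational curvature near one of its points. The associated local Radon transform is then bounded from $L^{(d+1)/d}$ to $L^{d+1}$; see~\cite[Chapter~XI, \S3]{St}. In other words, a smooth probability measure $\pi_0$ on a small piece of this hypersurface satisfies
\[
\pi_0(A\times B)=O\bigl((|A|\,|B|)^{d/(d+1)}\bigr)
\]
for all Borel sets $A$ and $B$, where $|\cdot|$ denotes Lebesgue measure.

As in the proof of Lemma~\ref{lem:lp}, repeatedly delete the points $x$ and $y$ at which the density of the current marginal is less than a small constant $c$. In the limit we have lost mass $O(c)$, and both marginal densities are at least $c$ on what remains. After normalization, the inequality therefore holds with the marginals $\mu$ and $\nu$ in place of Lebesgue measure. If $1/a+1/b=1+1/d$, then
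\[
(\mu(A)\nu(B))^{d/(d+1)}\le\mu(A)^a+\nu(B)^b .
\]
Sets of complexity at most $r$ have bounded VC-dimension, so the uniform measure on a sufficiently large random sample satisfies \eqref{eq:expand}. It also satisfies \eqref{eq:sparse}, because the marginals are absolutely continuous, and so a point and a range from different samples are almost surely not incident.

Hence every such pair with $a,b>1$ is obstructed. Its query exponent is $a-a/b=1-a/d$. Applying Lemma~\ref{lem:lower} with storage exponents slightly larger than $a$ gives the lower bound in Corollary~\ref{cor:lower}. For $s=d$, the bound is attained by interpolating between the two points in \eqref{eq:ends}.

\section{Conclusion}

We have shown that one symmetric condition governs simple pointer structures for every semi-algebraic predicate, and that one construction meets it. A bound proved for on-line point enclosure in this model, even non-constructively, now transfers to on-line range searching, and conversely.

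Three questions remain open. First, we characterize the optimal exponents but do not compute them in general. It would be interesting to know when smooth measures on subvarieties give the strongest obstructions. Second, our optimality statements concern simple pointer structures, and say nothing about unrestricted RAM or cell-probe structures. Third, Theorem~\ref{thm:sums} turns on-line structures into biclique partitions, but we do not prove the converse. Does the existence of small biclique partitions, for all Boolean combinations of ranges from a family, already rule out an obstruction?

\end{document}
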